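\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qbar}{\bar{\mathbb{Q}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lh}{\hat{\mathcal{L}}}
\newcommand{\Mh}{\hat{\mathcal{M}}}
\newcommand{\Nh}{\hat{\mathcal{N}}}
\newcommand{\Bh}{\hat{\mathcal{B}}}
\newcommand{\Hh}{\hat{\mathcal{H}}}
\newcommand{\Dh}{\hat{\mathcal{D}}}
\newcommand{\Eh}{\hat{\mathcal{E}}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\hL}{\mathrm{h}'_{\mathcal{L}}}

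\begin{document}

\title[Heights of sums and intersections]{N\'eron-Tate heights of sums and intersections of cycles on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the N\'eron-Tate height of the sum of two subvarieties of an abelian variety over $\qbar$, and the limit height of their intersection under generic torsion translation. Each is given by a Leibniz rule corrected by a Beilinson-Bloch height. This extends de Jong's theorem on tautological cycles, and its closed form due to Wilms, from sums of copies of a curve in its jacobian to subvarieties of any dimension in any abelian variety. On a jacobian we obtain the heights throughout the tautological ring. As applications we prove a parallelogram law and a triangle inequality for heights of suitable subvarieties, and an optimal comparison between the height of a curve and the heights of its sums.
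\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how N\'eron-Tate heights behave under the two products of cycles on an abelian variety, the Pontryagin product and the intersection product. We obtain exact formulae, and we make them explicit for a class of cycles that includes all tautological cycles on jacobians.

Let $A$ be an abelian variety of dimension $g\geq 1$ over $\qbar$, and let $\LL$ be a symmetric ample line bundle on $A$. Write $\Lh$ for $\LL$ with its canonical adelic metric. The N\'eron-Tate height \cite{zhsmall} of a non-zero effective cycle $V$ of dimension $d$ is
\begin{equation}\label{NT}
\hL(V)=\frac{\pair{\Lh^{d+1}|V}}{(d+1)\deg_\LL V}\,.
\end{equation}
Throughout, arithmetic intersection numbers are divided by the degree of a number field over which they are computed.

Suppose for a moment that $A$ is the principally polarized jacobian $J$ of a curve $X$ of genus $g\geq2$. Let $\alpha$ be a divisor of degree one on $X$ and put $x_\alpha=\alpha-K_X/(2g-2)$. Let $\omega_X^2$ be the admissible self-intersection of the dualizing sheaf, and let $\varphi_X$ be the sum of Zhang's invariants $\varphi(X_v)\log Nv$ from \cite{zhgs}, both normalized as above. For non-zero integers $m_1,\ldots,m_r$, let $Z_{m,\alpha}$ be the image of $X^r$ under $(x_i)\mapsto\sum m_i(x_i-\alpha)$. R.~de Jong proved in \cite[Theorem~1.1]{dj} that
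\begin{equation}\label{dejong}
\hL(Z_{m,\alpha})=a\,\omega_X^2+b\,\varphi_X+c\,\hL(x_\alpha)
\end{equation}
with rational numbers $a,b,c$ depending only on $m$ and $g$. R.~Wilms \cite{wi} then found closed expressions for $a,b,c$, and more generally for the intersection numbers of tautological line bundles on $X^r$. Both proofs rest on a graphical calculus for the diagonals of $X^r$, which ties them to a curve in its own jacobian. Moreover, the $Z_{m,\alpha}$ are formed by sums only, whereas the tautological ring \cite{betaut} is also closed under intersection.

To state our results, let $CH^p(A)=\bigoplus_sCH^p_{(s)}(A)$ be Beauville's decomposition \cite{be} of the Chow group with rational coefficients. The map $[n]_*$ acts on $CH^p_{(s)}(A)$ by $n^{2(g-p)+s}$. The intersection product and the Pontryagin product $*$ both respect the grading by $s$. We write $V_{(s)}$ for the components of the class of a cycle $V$, and
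\[ \pair{\cdot,\cdot}\colon CH^p_{(1)}(A)\times CH^{g+1-p}_{(1)}(A)\longrightarrow\rr \]
for the Beilinson-Bloch height pairing, of which Section~\ref{sec:weighted} gives a direct construction. A sequence of points of a variety is \emph{generic} if each proper closed subset contains only finitely many of its terms.

\begin{thm}\label{main}
To each cycle $V$ of dimension $d<g$ on $A$ and each $\xi\in CH^{d+1}_{(0)}(A)$ one can attach a real number $\h_\xi(V)$, bilinear in $\xi$ and $V$, which equals $\pair{\Nh_0\cdots\Nh_d|V}$ when $\xi=c_1(\mathcal N_0)\cdots c_1(\mathcal N_d)$ with all $\mathcal N_i$ symmetric. For all subvarieties $V,W\subset A$ of dimensions $d,e<g$ the following holds.

{\rm(a)} If $d+e<g$ and $\xi\in CH^{d+e+1}_{(0)}(A)$, then
\[ \h_\xi(V*W)=\h_{\xi*W_{(0)}}(V)+\h_{\xi*V_{(0)}}(W)-\pair{V_{(1)},\xi*W_{(1)}}\,. \]

{\rm(b)} If $V-W=A$ and $\xi\in CH^{d+e-g+1}_{(0)}(A)$, then as $\tau$ runs through any generic sequence of torsion points of $A$,
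\[ \lim\h_\xi\bigl(V\cdot(W+\tau)\bigr)=\h_{\xi\cdot W_{(0)}}(V)+\h_{\xi\cdot V_{(0)}}(W)+\pair{V_{(1)},\xi\cdot W_{(1)}}\,. \]
\end{thm}

The condition $V-W=A$ only says that the intersections are non-empty. Nothing is assumed about the polarization or the reduction of $A$.

The formulae become closed expressions in the following situation. Put $\ell=c_1(\LL)$ and $\delta=\deg\ell^g$. Let $V$ have dimension $d$ and codimension $p\geq1$. We call $V$ \emph{balanced} if its class lies in $\lambda\ell^p+\bigoplus_{s\geq1}CH^p_{(s)}(A)$ for some $\lambda>0$. Points are balanced. By \cite{be}, so are all curves and divisors whose cohomology class is proportional to a power of $\ell$, for instance Abel-Jacobi and Abel-Prym curves. Sums and intersections of balanced cycles are again balanced.

For $1\leq j\leq (g+1)/2$, let $P^j\subset CH^j_{(1)}(A)$ be the kernel of $\ell^{g+2-2j}$. By the Lefschetz decomposition \cite{kulef} \cite{besl}, a balanced $V$ determines unique classes $\gamma_j(V)\in P^j$ with
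\[ V_{(1)}=\lambda\sum_{j=1}^{\min(p,d+1)}\ell^{p-j}\gamma_j(V)\,. \]
We also put
\[ \gamma_j^*(V)=\frac{(d)_{j-1}}{(p)_j}\,\gamma_j(V)\,,\qquad (n)_j=n(n-1)\cdots(n-j+1)\,. \]
For $j>\min(p,d+1)$ both classes are defined to be zero. This gives two vectors $\gamma(V)$ and $\gamma^*(V)$ in $P=\bigoplus_jP^j$. We endow $P$ with the bilinear form
\[ (\eta,\eta')=\delta^{-1}\sum_j\pair{\ell^{g+1-2j}\eta_j,\eta'_j}\,. \]

\begin{thm}\label{balanced}
Let $V_1,\ldots,V_r$ be balanced subvarieties of $A$, of dimensions $d_i<g$.

{\rm(a)} If $d=\sum d_i<g$, then for all non-zero integers $m_1,\ldots,m_r$ we have
\[ \frac{\hL(m_1V_1+\cdots+m_rV_r)}{g-d}=\sum_im_i^2\,\frac{\hL(V_i)}{g-d_i}-\sum_{i<k}m_im_k\,\bigl(\gamma^*(V_i),\gamma^*(V_k)\bigr)\,. \]

{\rm(b)} Assume $d=g-\sum(g-d_i)\geq0$, and put $Z_\tau=V_1\cdot(V_2+\tau_2)\cdots(V_r+\tau_r)$. As $\tau$ runs through any generic sequence of torsion points of $A^{r-1}$ we have
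\[ \lim\,(d+1)\,\hL(Z_\tau)=\sum_i(d_i+1)\,\hL(V_i)+\sum_{i<k}\bigl(\gamma(V_i),\gamma(V_k)\bigr)\,. \]
\end{thm}

For points, part (a) is the quadraticity of the N\'eron-Tate height. Part (b) is an arithmetic B\'ezout theorem with equality. Since heights are non-negative, the quadratic form in (a) is semipositive, and we obtain the following.

\begin{cor}\label{triangle}
Put $\|V\|=(\hL(V)/\codim V)^{1/2}$. For balanced subvarieties $V,W$ with $\dim V+\dim W<g$ we have
\[ \|V+W\|^2+\|V-W\|^2=2\|V\|^2+2\|W\|^2 \]
and
\[ \bigl|\,\|V\|-\|W\|\,\bigr|\leq\|V+W\|\leq\|V\|+\|W\|\,. \]
\end{cor}

When $V=W$ is an Abel-Jacobi curve, the upper bound is the estimate for the square of the curve noted in the introduction of \cite{dj}.

We now return to jacobians. A \emph{tautological expression} $T$ is built from the symbol $X$ by finitely many operations $[m]_*$ (with $m\neq0$), $*$ and $\cdot$\,, in such a way that all dimensions stay between $0$ and $g-1$. Suppose $T$ contains $s$ intersections. Substitute the Abel-Jacobi curve $Z_{1,\alpha}$ for $X$, and translate the second factor of the $i$-th intersection by $\tau_i$. For general $\tau\in J^s$ this gives an effective cycle $T_\tau$. The cycles $Z_{m,\alpha}$ correspond to $s=0$. Put
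\begin{equation}\label{kappa}
\kappa=\frac{1}{6g(g-1)(g-2)}\left(\frac{2g+1}{2g-2}\,\omega_X^2-\varphi_X\right),\qquad \rho=\frac2g\,\hL(x_\alpha)\,,
\end{equation}
with $\kappa=0$ if $g=2$. The bracket is the height of the canonical Gross-Schoen cycle \cite[Theorem~1.3.1]{zhgs}.

\begin{thm}\label{taut}
Let $T$ be a tautological expression. Along every generic sequence of torsion points $\tau\in J^s$, the height $\hL(T_\tau)$ converges to a number
\[ h=a\,\omega_X^2+b\,\varphi_X+c\,\hL(x_\alpha)\,, \]
where $a,b,c\in\qq$ depend only on $T$ and $g$. Let $d$ and $p$ denote dimension and codimension. Then $h$, together with two auxiliary rational numbers $\mu,\nu$, is determined by the following rules.

{\rm(i)} For $T=X$ we have $\mu=\nu=1$ and $h=\frac{1}{8(g-1)}\omega_X^2+\frac{g-1}{2}\rho$. The operation $[m]_*$ multiplies $\mu$ and $\nu$ by $m$, and $h$ by $m^2$.

{\rm(ii)} For $T=T_1*T_2$ we have $\mu=\mu_1+\mu_2$, $\nu=\nu_1+\nu_2$ and
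\[ \frac hp=\frac{h_1}{p_1}+\frac{h_2}{p_2}-\mu_1\mu_2\,\kappa+\nu_1\nu_2\,\rho\,. \]

{\rm(iii)} For $T=T_1\cdot T_2$, put $\zeta_i=p_i(p_i-1)\mu_i/d_i$. Then $p(p-1)\mu=d(\zeta_1+\zeta_2)$, $p\nu=p_1\nu_1+p_2\nu_2$ and
\[ (d+1)h=(d_1+1)h_1+(d_2+1)h_2+\zeta_1\zeta_2\,\kappa-p_1p_2\nu_1\nu_2\,\rho\,. \]
\end{thm}

Rules (i) and (ii) alone give, for $r<g$,
\[ \frac{\hL(Z_{m,\alpha})}{g-r}=\frac{\omega_X^2}{8(g-1)^2}\sum_im_i^2-\kappa\sum_{i<k}m_im_k+\frac{\hL(x_\alpha)}{g}\Bigl(\sum_im_i\Bigr)^2. \]
This is (\ref{dejong}) in the closed form of \cite[Theorem~1.1]{wi}. As an example of rule (iii), take $x_\alpha=0$ and let $\Theta$ be a symmetric theta divisor. Then the average height of the $g$ points in which $Z_{1,\alpha}$ meets $\Theta+\tau$ tends to
\[ \frac{g+5}{24(g-1)}\,\omega_X^2+\frac1{12}\,\varphi_X\,. \]

Our last result compares the height of a curve with the heights of its sums in an arbitrary abelian variety. Call a balanced subvariety $V$ \emph{centered} if $\gamma_1(V)=0$. We will see that every balanced subvariety has a centered translate.

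\begin{thm}\label{curves}
Assume $g\geq3$, and let $C\subset A$ be a centered balanced curve. Let $1\leq r<g$, and let $Z_m=m_1C+\cdots+m_rC$ with non-zero integers $m_i$. Then
\[ \left|\frac{g-1}{g-r}\cdot\frac{\hL(Z_m)}{\sum_im_i^2}-\hL(C)\right|\leq\frac{(2g+1)(r-1)}{3g(g-2)}\,\hL(C)\,. \]
The constant on the right is at most $7/9$, and it is optimal for every $g$ and $r$.
\end{thm}

Our method is to vary the multipliers $m_i$ and to read off homogeneous parts. It owes several ideas to earlier work. K\"unnemann \cite{kufourier} decomposed the Arakelov Chow groups of abelian schemes into eigenspaces. Zhang \cite{zhgs}, and in all dimensions K.~Gu \cite{gu}, expressed heights of Ceresa cycles as powers of the Poincar\'e bundle. Gu also uses domination by nef bundles to make certain terms vanish, as we do in Section~\ref{sec:weighted}. Limit heights of intersections of torsion translates were studied in tori by Gualdi and Sombra \cite{gs} and by Destic, Hultberg and Szachniewicz \cite{dhs}. The use of the Hodge index theorem on the square of a curve in Section~\ref{sec:curves} follows \cite{wi}.

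Two questions are left open. We do not determine the sign of $\kappa$; Zhang \cite{zhgs} conjectures that $\kappa\geq0$. Nor do we prove that $\h_\xi$ depends only on the cohomology class of $\xi$, which would follow from the conjectures in \cite{be}. This is why being balanced is defined in the Chow ring.

The paper is organized as follows. Section~\ref{sec:prelim} collects what we need on integrable line bundles. In Section~\ref{sec:weighted} we construct $\h_\xi$ and the height pairing, and in Section~\ref{sec:proofmain} we prove Theorem~\ref{main}. Theorems~\ref{balanced}, \ref{taut} and~\ref{curves} are proved in Sections~\ref{sec:balanced}, \ref{sec:taut} and~\ref{sec:curves}.

All varieties are integral and projective over $\qbar$, and cycles have rational coefficients.

\section{Integrable line bundles}\label{sec:prelim}

We use the intersection theory of integrable adelic line bundles \cite{zhsmall} \cite{yz}, written additively. An integrable bundle is a difference of two nef ones. Intersection numbers are symmetric and multilinear, satisfy the projection formula, and are non-negative for nef bundles on a variety. We need four further facts.

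\smallskip
(I1) Let $\pi\colon Y\to S$ be flat of relative dimension $d$, with $S$ normal, and let $\Mh_0,\ldots,\Mh_d$ be integrable on $Y$. Their Deligne pairing $\Dh$ is integrable on $S$. Its height at a point $t$ is $\pair{\Mh_0\cdots\Mh_d|\pi^{-1}(t)}$, and
\[ \pair{\Dh\,\Nh_1\cdots\Nh_n|S}=\pair{\Mh_0\cdots\Mh_d\,\pi^*\Nh_1\cdots\pi^*\Nh_n|Y}\,,\qquad n=\dim S\,. \]
See \cite[Chapter~4]{yz}.

(I2) Let $\pi\colon Y\to S$ be any morphism, $n=\dim S$ and $d=\dim Y-n\geq0$. Then
\[ \pair{\pi^*\Nh_0\cdots\pi^*\Nh_n\,\Mh_1\cdots\Mh_d|Y}=c\,\pair{\Nh_0\cdots\Nh_n|S}\,, \]
where $c$ is the degree of $\mathcal M_1\cdots\mathcal M_d$ on the generic fiber. In particular, an intersection number vanishes if more than $n+1$ of its factors come from $S$. For flat $\pi$ see again \cite[Chapter~4]{yz}. The general case follows by flattening $Y\to\pi(Y)$.

(I3) Let $\dim Y=n$ and let $t$ be a non-zero rational section of $\mathcal M_0$. Then
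\[ \pair{\Mh_0\cdots\Mh_n|Y}=\pair{\Mh_1\cdots\Mh_n|\divisor t}-\sum_v\int\log\|t\|_v\;c_1(\Mh_1)_v\cdots c_1(\Mh_n)_v\,. \]
Here $v$ runs through the places of a field of definition, with their usual weights, and the integrals over the analytic spaces $Y_v^{\mathrm{an}}$ converge. If $\Mh_1,\ldots,\Mh_n$ are nef, the measures are positive, of total mass $\deg(\mathcal M_1\cdots\mathcal M_n)$. See \cite{clt}.

(I4) Let $\dim Y=n$ and let $\Mh,\Nh$ be nef with $\pair{\Mh^{n+1}|Y}>(n+1)\pair{\Mh^n\Nh|Y}$. Then a positive multiple of $\Mh-\Nh$ has a non-zero small section. Hence the height attached to $\Mh-\Nh$ is non-negative outside a proper closed subset. See \cite[Theorem~2.2]{yu} and \cite[Theorem~5.2.2]{yz}.
\smallskip

Let $\mathcal N$ be a symmetric line bundle on $A$, rigidified at the origin, and let $\Nh$ carry the canonical metric. It is nef if $\mathcal N$ is ample. For a morphism $a\colon Y\to A$ we write $\Nh(a)=a^*\Nh$. The theorem of the cube holds isometrically, so $\Nh(ma+nb)$ is a quadratic form in $m,n\in\zz$. We write
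\[ \Lh(ma+nb)=m^2\Lh(a)+mn\,\Bh(a,b)+n^2\Lh(b)\,. \]
The projection formula for $[2]$ shows that $\pair{\Nh_0\cdots\Nh_g|A}=0$ for canonically metrized symmetric bundles. By (I2), it follows that
\begin{equation}\label{vanish}
\pair{\Nh_0(a)\cdots\Nh_g(a)\,\Mh_1\cdots\Mh_d|Y}=0
\end{equation}
for every $a\colon Y\to A$ and all integrable $\Mh_i$.

The next two propositions show that $\delta^{-1}\Lh^g$ behaves like a torsion point.

\begin{prop}\label{delta}
Let $a,b\colon Y\to A$ be morphisms. In an intersection number on $Y$ containing $\Lh(a)^g$, any further factor $\Nh(b+a)$ may be replaced by $\Nh(b)$.
\end{prop}
\begin{proof}
By multilinearity we may assume that $\mathcal N$ is ample and that the remaining factors $\Mh_i$ are nef. The number $\pair{\Lh(a)^g\,\Nh(b+na)\prod\Mh_i|Y}$ is then a polynomial of degree at most two in $n$, and it is non-negative on $\zz$. Its quadratic term vanishes by (\ref{vanish}). Hence it is constant.
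\end{proof}

\begin{prop}\label{limit}
Let $\pi=(\pi_1,\ldots,\pi_s)\colon Y\to A^s$ be surjective, with $\dim Y=sg+d$. Let $\Mh_0,\ldots,\Mh_d$ be integrable on $Y$. Along every generic sequence of torsion points $\tau\in A^s$ we have
\[ \lim\,\pair{\Mh_0\cdots\Mh_d|\pi^{-1}(\tau)}=\delta^{-s}\pair{\Mh_0\cdots\Mh_d\,\Lh(\pi_1)^g\cdots\Lh(\pi_s)^g|Y}\,. \]
\end{prop}
\begin{proof}
We use the variational argument of Szpiro, Ullmo and Zhang \cite{suz}. Choose a birational morphism $S\to A^s$, with $S$ normal, over which the strict transform of $Y$ is flat. Almost all terms of the sequence lie in an open set over which nothing has changed. Let $\Dh$ be the Deligne pairing of the $\Mh_i$. Let $\Hh$ be the sum of the pullbacks of $\Lh$ along the $s$ maps $S\to A$, and put $n=sg$. Then $\Hh$ is nef, $\pair{\Hh^{n+1}|S}=0$, and the points $\tau$ have height zero for $\Hh$.

Let $\Eh=\Eh_1-\Eh_2$ with $\Eh_1,\Eh_2$ nef, and suppose that $\pair{\Eh\,\Hh^n|S}>0$. For rational $t>0$ put $\Mh=\Hh+t\Eh_1$ and $\Nh=t\Eh_2$. Then
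\[ \pair{\Mh^{n+1}|S}-(n+1)\pair{\Mh^n\Nh|S}=(n+1)\,t\,\pair{\Eh\,\Hh^n|S}+O(t^2)\,, \]
which is positive for small $t$. By (I4), almost all $\tau$ have non-negative height for $\Eh$. We apply this to $\pm\Dh$ with its archimedean metrics rescaled by constants. It follows that the height of $\tau$ for $\Dh$ tends to $\pair{\Dh\,\Hh^n|S}/\deg\mathcal H^n$.

Finally we rewrite the numerator on $Y$ by (I1) and expand $\Hh^n$. By (\ref{vanish}), only the monomial $\prod\Lh(\pi_i)^g$ contributes. Its coefficient is $n!/g!^s$, while $\deg\mathcal H^n=\delta^sn!/g!^s$.
\end{proof}

\section{Weighted cycles and their heights}\label{sec:weighted}

It is convenient to treat cycles and the limits in Proposition~\ref{limit} on the same footing.

\begin{definition}
A \emph{weighted cycle} of dimension $d\geq0$ on $A$ is a rational linear combination of symbols $V=(Y,f;\Mh_1,\ldots,\Mh_k)$. Here $Y$ is a variety of dimension $d+k$, $f\colon Y\to A$ is a morphism, and the weights $\Mh_i$ are integrable line bundles on $Y$. The class of $V$ in $CH^{g-d}(A)$ is $f_*(c_1(\mathcal M_1)\cdots c_1(\mathcal M_k)\cap[Y])$, and we put
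\[ \pair{\Nh_0\cdots\Nh_d|V}=\pair{f^*\Nh_0\cdots f^*\Nh_d\,\Mh_1\cdots\Mh_k|Y}\,. \]
\end{definition}

Ordinary cycles are weighted cycles with $k=0$, and (\ref{NT}) defines $\hL(V)$ whenever $\deg_\LL V\neq0$. Cartesian products, direct images and Pontryagin products of weighted cycles are defined in the evident way. We write $\Nh\cap V$ for the result of adding the weight $f^*\Nh$. All quantities below are multilinear in the weights, so in proofs we may take the weights to be nef.

Let $x,y$ be the projections of $A\times A$. For weighted cycles $V,U$ of dimensions $d,u$ with $d+u=g-1$, we define the symmetric pairing
\[ [V,U]=\delta^{-1}\pair{\Lh(x-y)^g|V\times U}\,. \]
We abbreviate $[m]_*V$ to $mV$ inside this bracket. The number
\[ [mV,nU]=\delta^{-1}\pair{\Lh(mx-ny)^g|V\times U} \]
is a homogeneous polynomial of degree $2g$ in $m$ and $n$.

\begin{prop}\label{weights}
There are real numbers $a,b,c$ such that
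\[ [mV,nU]=m^{2d}n^{2u}(am^2+bmn+cn^2)\,. \]
If the class of $U$ is zero, then $a=b=0$.
\end{prop}
\begin{proof}
For the first assertion, let $V$ and $U$ be symbols with nef weights. The bundles $\Lh(mx\pm ny)$ are nef, and their sum is $2m^2\Lh(x)+2n^2\Lh(y)$. Therefore
\[ 0\leq[mV,nU]\leq2^g\delta^{-1}\pair{(m^2\Lh(x)+n^2\Lh(y))^g|V\times U}\,. \]
By (I2), only the monomials $\Lh(x)^{d+1}\Lh(y)^u$ and $\Lh(x)^d\Lh(y)^{u+1}$ contribute on the right. So $|[mV,nU]|$ is at most a constant times $m^{2d}n^{2u}(m^2+n^2)$. By homogeneity and continuity this holds for all real $m,n$, and the first assertion follows.

For the second assertion we keep $V$ a symbol with nef weights. We claim that if a symbol $(Y,f;\Mh_1,\ldots,\Mh_k)$ in $U$ is replaced by $(\divisor t,f;\Mh_1,\ldots,\Mh_{k-1})$, where $t$ is a non-zero rational section of $\mathcal M_k$, then $[mV,nU]$ changes by a multiple of $m^{2d}n^{2u+2}$.

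We may assume that $\Mh_1,\ldots,\Mh_{k-1}$ are nef. By (I3), the change is a constant times $\sum_v\int\log\|t\|_v\,\mu_v(m,n)$. Here $\mu_v(m,n)$ is the positive measure defined by $\Lh(mx-ny)^g$, the weights of $V$, and $\Mh_1,\ldots,\Mh_{k-1}$. Its total mass is the degree of $\LL(mx-ny)^g$ on the product of a class of dimension $d$ with a class of dimension $u+1$. By the K\"unneth formula, this is a constant times $m^{2d}n^{2u+2}$. For any continuous function $\phi$, the integral $\int\phi\,\mu_v(m,n)$ is thus a homogeneous polynomial of degree $2g$ bounded in absolute value by a multiple of $m^{2d}n^{2u+2}$. It must be a multiple of this monomial. Hence
\[ \mu_v(m,n)=m^{2d}n^{2u+2}\mu_v(1,1)\,, \]
which proves the claim.

By the claim and the projection formula, we can replace $U$ by an ordinary cycle with the same class without changing $a$ or $b$. If that class is zero, the cycle is a combination of divisors of rational functions on subvarieties of $A$. The claim, with $k=1$ and $\Mh_1$ trivial, then gives $a=b=0$.
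\end{proof}

The coefficients $a$ and $b$ are therefore linear functions of the class of $U$. Replacing $U$ by $[k]_*U$ multiplies them by $k^{2u}$ and $k^{2u+1}$. So $a$ depends on $U$ only through $U_{(0)}$, and $b$ only through $U_{(1)}$. By symmetry, $b$ depends on $V$ only through $V_{(1)}$. We may thus \emph{define} $\h_\xi$ and $\pair{\cdot,\cdot}$ by the identity
\begin{equation}\label{def}
[mV,nU]=m^{2d}n^{2u}\Bigl(m^2\,\h_{U_{(0)}}(V)+mn\,\pair{V_{(1)},U_{(1)}}+n^2\,\h_{V_{(0)}}(U)\Bigr)\,.
\end{equation}

Let $\mathcal F$ be the Fourier transform on the Chow ring of $A$ with kernel $\exp c_1(\mathcal B(x,y))$. It maps $CH^{g-d}_{(1)}(A)$ bijectively onto $CH^{d+1}_{(1)}(A)$, see \cite{be}.

\begin{prop}\label{properties}
Let $V,V'$ be weighted cycles of dimension $d<g$.

{\rm(i)} If $\xi=c_1(\mathcal N_0)\cdots c_1(\mathcal N_d)$ with all $\mathcal N_i$ symmetric, then $\h_\xi(V)=\pair{\Nh_0\cdots\Nh_d|V}$.

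{\rm(ii)} We have $(2d+1)!\,\pair{V_{(1)},\mathcal F(V'_{(1)})}=\pair{\Bh(x,y)^{2d+1}|V\times V'}$.

{\rm(iii)} The pairing $\pair{\cdot,\cdot}$ is symmetric, and multiplication by $\ell$ is self-adjoint for it.
\end{prop}
\begin{proof}
(i) Take $U=(A,\mathrm{id};\Nh_0,\ldots,\Nh_d)$. By Proposition~\ref{delta}, in $[mV,U]$ we may replace each $\Nh_i(y)$ by $\Nh_i(mx)$. Then (I2), applied to the projection away from $A$, gives
\[ [mV,U]=m^{2d+2}\pair{\Nh_0\cdots\Nh_d|V}\,. \]

(ii) Let $U$ be the image of $\Bh^{2d+1}\cap(V'\times A)$ under the second projection. Its class is $(2d+1)!\,\mathcal F(V'_{(1)})$. The same two steps give $[mV,U]=m^{2d+1}\pair{\Bh^{2d+1}|V\times V'}$.

(iii) Symmetry is clear. Let $V,U$ be cycles of dimensions $d,u\geq1$ with $d+u=g$. By Proposition~\ref{delta},
\[ \pair{\Lh(mx-ny)^g\,\Lh(mx)|V\times U}=\pair{\Lh(mx-ny)^g\,\Lh(ny)|V\times U}\,. \]
Comparing the coefficients of $m^{2d+1}n^{2u+1}$ gives $\pair{\ell V_{(1)},U_{(1)}}=\pair{V_{(1)},\ell U_{(1)}}$.
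\end{proof}

\begin{remark}
By \cite[Theorem~1.3 and Section~5]{gu}, the Beilinson-Bloch pairing constructed by K\"unnemann \cite{kuheight} satisfies the identity in (ii) for $V=V'$. Both sides are symmetric in $V$ and $V'$, and $\mathcal F$ is bijective, so the two pairings agree. This identification is not used in any proof below.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proofmain}

For weighted cycles $V,W$ with $\dim V+\dim W\geq g$ we put
\[ V\bullet W=\delta^{-1}x_*\bigl(\Lh(x-y)^g\cap(V\times W)\bigr)\,. \]
In the Chow ring we have $\ell^g=\delta\,[0]$, see \cite{be}. So the class of $V\bullet W$ is the intersection product of the classes of $V$ and $W$.

\begin{prop}\label{leibniz}
Let $V,W$ be weighted cycles of dimensions $d,e<g$. If $d+e<g$, the formula in Theorem~\ref{main}(a) holds. If $d+e\geq g$, then $\h_\xi(V\bullet W)$ equals the right hand side in Theorem~\ref{main}(b).
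\end{prop}
\begin{proof}
In the first case let $\circ$ stand for $*$ and put $\epsilon=-1$. In the second, let $\circ$ stand for $\bullet$ and put $\epsilon=1$. Let $U$ be a cycle with class $\xi$, and let $u$ be its dimension. We claim that
\begin{equation}\label{assoc}
[V\circ W,U]=[V,U\circ[\epsilon]_*W]=[W,U\circ[\epsilon]_*V]\,.
\end{equation}
In the first case all three numbers equal $\delta^{-1}\pair{\Lh(x+y-z)^g|V\times W\times U}$. In the second case,
\[ [V\bullet W,U]=\delta^{-2}\pair{\Lh(x-y)^g\,\Lh(x-z)^g|V\times W\times U}\,. \]
This is visibly symmetric in $W$ and $U$. It is also symmetric in $V$ and $W$, because Proposition~\ref{delta} allows us to replace $\Lh(x-z)$ by $\Lh(y-z)$. This proves (\ref{assoc}).

Now consider $F(l,m,n)=[lV\circ mW,nU]$. In both cases it is a homogeneous polynomial of degree $2(d+e+u)+2$. Applying (\ref{def}) to the three expressions in (\ref{assoc}), we see that it is divisible by $n^{2u}$, by $l^{2d}$ and by $m^{2e}$. So
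\[ F=l^{2d}m^{2e}n^{2u}\,Q(l,m,n) \]
for a quadratic form $Q$. The first expression gives $Q(1,1,0)=\h_\xi(V\circ W)$.

In the second expression, the class of $[n]_*U\circ[\epsilon m]_*W$ has the components
\[ m^{2e}n^{2u}\,\xi\circ W_{(0)}\qquad\text{and}\qquad\epsilon\,m^{2e+1}n^{2u}\,\xi\circ W_{(1)} \]
for $s=0$ and $s=1$. By (\ref{def}), the coefficient of $l^2$ in $Q$ is therefore $\h_{\xi\circ W_{(0)}}(V)$, and that of $lm$ is $\epsilon\pair{V_{(1)},\xi\circ W_{(1)}}$. In the same way, the third expression shows that the coefficient of $m^2$ is $\h_{\xi\circ V_{(0)}}(W)$. These three coefficients add up to $Q(1,1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions~\ref{properties}(i) and~\ref{leibniz}, it remains to show that $\h_\xi(V\cdot(W+\tau))$ tends to $\h_\xi(V\bullet W)$ when $V-W=A$. By generic smoothness, for general $\tau$ the projection $x$ identifies the cycle of the fiber of $x-y\colon V\times W\to A$ over $\tau$ with $V\cdot(W+\tau)$. Let $U$ be a cycle with class $\xi$, of dimension $u$. We apply Proposition~\ref{limit} to the map $x-y$ on the product of $V\times W$ with each component of $U$. For every $n$ this gives
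\[ \lim\,[V\cdot(W+\tau),nU]=[V\bullet W,nU]\,. \]
These are polynomials in $n$ of bounded degree, so the coefficients of $n^{2u}$ converge too.
\end{proof}

\section{Balanced cycles}\label{sec:balanced}

We recall the Lefschetz theory of Chow groups from \cite{kulef} and \cite[Sections~4 and~5]{besl}. Let $d+p=g$. Then
\[ CH^p_{(1)}(A)=\bigoplus_{1\leq j\leq\min(p,d+1)}\ell^{p-j}P^j\,, \]
and $\ell^{p-j}$ is injective on $P^j$ in this range. The operator $\Lambda z=(g/\delta)\,\ell^{g-1}*z$ and multiplication by $\ell$ generate an action of $\mathfrak{sl}_2$. For $\gamma\in P^j$ one has
\begin{equation}\label{sl2}
\Lambda\ell^p=p(d+1)\,\ell^{p-1}\,,\qquad\Lambda(\ell^{p-j}\gamma)=(p-j)(d+2-j)\,\ell^{p-1-j}\gamma\,.
\end{equation}
By Proposition~\ref{properties}(iii), the form $(\cdot,\cdot)$ is symmetric. Summands with different indices $i<j$ are orthogonal for $\pair{\cdot,\cdot}$, since $\ell^{g+1-i-j}$ kills $P^j$.

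The notion of being balanced and the vectors $\gamma,\gamma^*$ depend only on the class, so they make sense for weighted cycles. The operation $[m]_*$ multiplies $\gamma$ and $\gamma^*$ by $m$, and $\hL$ by $m^2$.

\begin{prop}\label{two}
Let $V,W$ be balanced weighted cycles of dimensions $d,e<g$.

{\rm(a)} If $d+e<g$, then $V*W$ is balanced, $\gamma_j^*(V*W)=\gamma^*_j(V)+\gamma_j^*(W)$ for $j\leq g-d-e$, and
\[ \frac{\hL(V*W)}{g-d-e}=\frac{\hL(V)}{g-d}+\frac{\hL(W)}{g-e}-\bigl(\gamma^*(V),\gamma^*(W)\bigr)\,. \]

{\rm(b)} If $f=d+e-g\geq0$, then $V\bullet W$ is balanced, $\gamma_j(V\bullet W)=\gamma_j(V)+\gamma_j(W)$ for $j\leq f+1$, and
\[ (f+1)\,\hL(V\bullet W)=(d+1)\,\hL(V)+(e+1)\,\hL(W)+\bigl(\gamma(V),\gamma(W)\bigr)\,. \]
\end{prop}
\begin{proof}
After multiplying by positive rational numbers we may assume that $V_{(0)}=\ell^{g-d}$ and $W_{(0)}=\ell^{g-e}$. Then $\h_{\ell^{d+1}}(V)=\delta(d+1)\hL(V)$, and likewise for $W$.

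In (b), the assertions about the class follow by multiplying out. For the height, apply Proposition~\ref{leibniz} with $\xi=\ell^{f+1}$. Self-adjointness and orthogonality give
\[ \pair{V_{(1)},\ell^{f+1}W_{(1)}}=\delta\,\bigl(\gamma(V),\gamma(W)\bigr)\,, \]
and it remains to divide by $\delta$.

For (a), put $p=g-d$. For $\eta\in P$ with $\eta_j=0$ for $j>d+1$, define
\[ \sigma_d(\eta)=\sum_{j\leq\min(p,d+1)}\frac{(p)_j}{(d)_{j-1}}\,\ell^{p-j}\eta_j\,, \]
so that $V_{(1)}=\sigma_d(\gamma^*(V))$. By (\ref{sl2}) we have $\Lambda\sigma_d(\eta)=p(d+1)\,\sigma_{d+1}(\eta)$, with the same factor as for $\ell^p$. The unit for $*$ is $\ell^g/\delta$, so (\ref{sl2}) also shows that Pontryagin multiplication by $\ell^{g-e}$ is the operator $\frac{\delta\,(g-e)!}{g!\,e!}\Lambda^e$. Hence
\begin{equation}\label{conv}
\ell^{g-e}*\ell^{g-d}=c(d,e)\,\ell^{g-d-e}\,,\qquad\ell^{g-e}*\sigma_d(\eta)=c(d,e)\,\sigma_{d+e}(\eta)\,,
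\end{equation}
where
\[ c(d,e)=c(e,d)=\delta\,\frac{(g-d)!\,(g-e)!\,(d+e)!}{g!\,d!\,e!\,(g-d-e)!}\,. \]
This proves the assertions about the class of $V*W$.

Now put $u=g-1-d-e$ and $\xi=\ell^{g-u}$. By (\ref{conv}),
\[ \xi*W_{(0)}=c(e,u)\,\ell^{d+1}\,,\qquad\xi*W_{(1)}=c(e,u)\,\sigma_{p-1}(\gamma^*(W))\,. \]
For every $j\leq\min(p,d+1)$ we have
\[ \frac{(p)_j}{(d)_{j-1}}\cdot\frac{(d+1)_j}{(p-1)_{j-1}}=p(d+1)\,, \]
and therefore $\pair{V_{(1)},\sigma_{p-1}(\gamma^*(W))}=\delta p(d+1)\,(\gamma^*(V),\gamma^*(W))$. After division by $\delta$, Proposition~\ref{leibniz} reads
\[ \begin{split}
(d+e+1)\,c(d,e)\,\hL(V*W)={}&(d+1)\,c(e,u)\,\hL(V)+(e+1)\,c(d,u)\,\hL(W)\\
&-p(d+1)\,c(e,u)\,\bigl(\gamma^*(V),\gamma^*(W)\bigr)\,.
\end{split} \]
We conclude by inserting
\[ \frac{c(e,u)}{c(d,e)}=\frac{(d+e+1)(g-d-e)}{(d+1)(g-d)} \]
and the same identity with $d$ and $e$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced}]
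(a) The cycle $[m_1]_*V_1*\cdots*[m_r]_*V_r$ is balanced, hence non-zero. It is therefore a positive multiple of $m_1V_1+\cdots+m_rV_r$. Apply Proposition~\ref{two}(a) inductively, with $V$ the product of the first $r-1$ factors and $W$ the last one. Only indices $j\leq d_r+1$ contribute to $(\gamma^*(V),\gamma^*(W))$. As $d_r+1\leq\codim V$, for these indices we have $\gamma_j^*(V)=\sum_{i<r}m_i\gamma_j^*(V_i)$.

(b) The map $V_1\times\cdots\times V_r\to A^{r-1}$ with components $x_1-x_i$ is surjective, because the product of the classes of the $V_i$ is non-zero. Its general fiber is $Z_\tau$. By Proposition~\ref{limit}, $\hL(Z_\tau)$ tends to the height of $(\cdots(V_1\bullet V_2)\cdots)\bullet V_r$. Apply Proposition~\ref{two}(b) inductively, with $V$ and $W$ chosen as before. Only indices $j\leq g-d_r\leq\dim V$ contribute, and for these $\gamma_j(V)=\sum_{i<r}\gamma_j(V_i)$.
\end{proof}

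For points, Proposition~\ref{two}(a) shows that $a\mapsto\gamma^*(a)$ is a homomorphism $A(\qbar)\to P^1$ with
\begin{equation}\label{points}
\bigl(\gamma^*(a),\gamma^*(a)\bigr)=-\frac2g\,\hL(a)\,.
\end{equation}
Its image spans $P^1$, since the classes of points span $CH^g(A)$. As $A(\qbar)$ is divisible, the homomorphism is surjective. It follows that $(\cdot,\cdot)$ is negative definite on $P^1$, and that every balanced subvariety has a centered translate.

\begin{remark}
Beilinson's Hodge index conjecture predicts that $(-1)^j(\eta,\eta)\geq0$ for $\eta\in P^j$. This is equivalent to the inequality
\[ (-1)^j\bigl(\hL(V*[-1]_*V)-\hL(V*V)\bigr)\geq0 \]
for all balanced effective cycles $V$ of dimension $j-1$ with $\gamma(V)\in P^j$. Indeed, by Proposition~\ref{two}(a) the difference of heights is a positive multiple of $(\gamma(V),\gamma(V))$. Also, $N\ell^{g+1-j}+\ell^{g+1-2j}\eta$ is the class of an effective cycle for large $N$, since every subvariety is a component of a complete intersection of divisors in multiples of $\LL$. For an Abel-Jacobi curve, the corresponding equivalence is in \cite[Section~8]{dj}.
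\end{remark}

\section{Tautological cycles on jacobians}\label{sec:taut}

We need two known values. The first is due to Zhang \cite[Theorem~3.9]{zhsmall} and the second to de Jong \cite[Theorem~1.3]{dj}:
\begin{equation}\label{known}
\hL(Z_{1,\alpha})=\frac{\omega_X^2}{8(g-1)}+\frac{g-1}{g}\,\hL(x_\alpha)\,,\qquad
\hL(Z_{(1,-1),\alpha})=\frac{(3g-1)\,\omega_X^2-2\varphi_X}{12g(g-1)}\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{taut}]
Choose $\alpha_0$ such that $(2g-2)\alpha_0$ is canonical, and put $C=Z_{1,\alpha_0}$. Then $Z_{1,\alpha}=C-x_\alpha$ with $x_\alpha=\alpha-\alpha_0$. The curve $C$ is balanced by Poincar\'e's formula. Comparing the first identity in (\ref{known}) with Proposition~\ref{two}(a), we see that $\gamma_1^*(C)$ is orthogonal to $\gamma^*(x_\alpha)$ for all $\alpha$. Hence $C$ is centered.

Put $\eta=\gamma_2^*(C)$. If $g=2$, then $\eta=0$. If $g\geq3$, then Proposition~\ref{two}(a) and (\ref{known}) give
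\[ (\eta,\eta)=\frac{(3g-1)\,\omega_X^2-2\varphi_X}{12g(g-1)(g-2)}-\frac{\omega_X^2}{4(g-1)^2}=\kappa\,. \]

Let $\hat T$ be the weighted cycle obtained from $T$ by substituting $Z_{1,\alpha}$ for $X$ and $\bullet$ for each intersection. It is balanced. By induction on $T$ there are morphisms $f\colon X^r\to J$ and $\pi\colon X^r\to J^s$ such that
\[ T_\tau=f_*[\pi^{-1}(\tau)]\ \text{ for general }\tau\,,\qquad \hat T=\delta^{-s}f_*\bigl(\Lh(\pi_1)^g\cdots\Lh(\pi_s)^g\cap X^r\bigr)\,. \]
Indeed, from pairs $(f,\pi)$ and $(f',\pi')$ one forms $(mf,\pi)$ for $[m]_*$, then $(f+f',(\pi,\pi'))$ for a sum, and $(f,(\pi,\pi',f-f'))$ for an intersection. The map $\pi$ is surjective, because $T_\tau$ has positive degree. So Proposition~\ref{limit} shows that $\hL(T_\tau)$ tends to $h=\hL(\hat T)$.

Define $\mu$ and $\nu$ by the rules of the theorem, and note that $\mu=0$ whenever $d=0$. By Proposition~\ref{two} and induction we have $\gamma_j(\hat T)=0$ for $j\geq3$, and
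\[ \gamma_1^*(\hat T)=-\nu\,\gamma^*(x_\alpha)\,,\qquad\gamma_2^*(\hat T)=\mu\,\eta\quad\text{if }p\geq2\,. \]
If one summand of a sum is a divisor, the other has dimension zero, so that $\mu_1\mu_2=0$. Using (\ref{points}), we thus have for every sum
\[ \bigl(\gamma^*(\hat T_1),\gamma^*(\hat T_2)\bigr)=\mu_1\mu_2\,\kappa-\nu_1\nu_2\,\rho\,. \]
In an intersection both factors have positive dimension. They satisfy $\gamma_1(\hat T_i)=-p_i\nu_i\gamma^*(x_\alpha)$ and $\gamma_2(\hat T_i)=\zeta_i\eta$, also when $p_i=1$. Hence
\[ \bigl(\gamma(\hat T_1),\gamma(\hat T_2)\bigr)=\zeta_1\zeta_2\,\kappa-p_1p_2\nu_1\nu_2\,\rho\,. \]
The rules for $h$ now follow from Proposition~\ref{two}. They imply the existence of $a,b,c$.
\end{proof}

\begin{remark}
Let $W_d$ be the sum of $d$ copies of $C$. For $d<g$, rule (ii) gives
\[ \hL(W_d)=(g-d)\left(\frac{d\,\omega_X^2}{8(g-1)^2}-\binom d2\kappa\right). \]
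If $d+e=g$ with $d,e\geq1$, rule (iii) shows that the average height of the points of $W_d\cap(\tau\pm W_e)$ tends to
\[ (d+1)\,\hL(W_d)+(e+1)\,\hL(W_e)\pm d(d-1)e(e-1)\,\kappa\,. \]
For $d=1$ this is the example in the introduction. For $d,e\geq2$ it recovers the Gross-Schoen height from N\'eron-Tate heights of points.
\end{remark}

\section{Sums of a curve}\label{sec:curves}

Let $g\geq3$, and let $C$ be a centered balanced curve in $A$. Put $h=\hL(C)$ and $\kappa_C=(\gamma^*(C),\gamma^*(C))$. For a curve in its jacobian, the next proposition combines the inequality $\varphi_X\geq0$ with Wilms's inequality $\omega_X^2\geq\frac{g-1}{2g+1}\varphi_X$ from \cite[Theorem~1.2]{wi}.

\begin{prop}\label{hodge}
We have $6g(g-1)(g-2)\,|\kappa_C|\leq(8g+4)\,h$.
\end{prop}
\begin{proof}
We work on the square of the normalization of $C$, with $\Lh_1=\Lh(x)$, $\Lh_2=\Lh(y)$ and $\Bh=\Bh(x,y)$. We divide all intersection numbers by $(\deg_\LL C/g)^2$. Then $\LL_1\LL_2=g^2$ and $\LL_i\mathcal B=0$. By (\ref{conv}) we have $(\LL_1+\LL_2+\mathcal B)^2=2g(g-1)$, so $\mathcal B^2=-2g$.

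Proposition~\ref{two}(a) gives
\[ (m^2\Lh_1+mn\Bh+n^2\Lh_2)^3=6g(g-1)(g-2)\,m^2n^2\left(\frac{m^2+n^2}{g-1}\,h-mn\,\kappa_C\right). \]
By (I2) we have $\Lh_1^2\Lh_2=\Lh_1\Lh_2^2=2g^2h$. The weighted zero-cycle $\Lh\cap C$ is balanced, with $\gamma=0$ because $C$ is centered. Applying Proposition~\ref{two}(a) to two copies of it gives $\Lh_1\Lh_2\Bh=0$. Comparing coefficients above, we now find
\[ \Lh_i^3=\Lh_i^2\Bh=0\,,\qquad\Lh_i\Bh^2=-4gh\,,\qquad\Bh^3=-6g(g-1)(g-2)\,\kappa_C\,. \]

Put $\Hh=\Lh_1+\Lh_2\pm\Bh$ and $\Mh=\Lh_1+\Lh_2\pm g\Bh$, with the same sign. Then $\Hh=\Lh(x\pm y)$ is nef, $\mathcal H$ is big, and $\mathcal M\cdot\mathcal H=0$. Under these conditions the arithmetic Hodge index theorem \cite[Theorem~3.2]{yzhodge} states that $\Mh^2\Hh\leq0$. On the other hand,
\[ \begin{split} \Mh^2\Hh&=12g^2h-8g^2(g+2)\,h\pm g^2\Bh^3\\
&=-g^2\bigl((8g+4)\,h\pm6g(g-1)(g-2)\,\kappa_C\bigr)\,. \end{split} \]
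The two choices of sign give the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
By Theorem~\ref{balanced}(a), the left hand side of the inequality equals
\[ (g-1)\,|\kappa_C|\cdot\Bigl|\sum_{i<k}m_im_k\Bigr|\Big/\sum_im_i^2\,. \]
The quotient is at most $(r-1)/2$, with equality when all $m_i$ are equal. The inequality therefore follows from Proposition~\ref{hodge}. The constant is at most $(2g+1)/(3g)\leq7/9$.

For optimality, take for $C$ a curve $X$ embedded in its jacobian by $\alpha_0$. Then $\kappa_C=\kappa$, and (\ref{kappa}) and (\ref{known}) give
\[ \frac{6g(g-1)(g-2)\,\kappa_C}{(8g+4)\,h}=1-\frac{2g-2}{2g+1}\cdot\frac{\varphi_X}{\omega_X^2}\,. \]
As $g\geq3$, there is a non-isotrivial family of smooth curves of genus $g$ over a projective curve over $\qbar$. Along such a family $\varphi_X$ is bounded, while $\omega_X^2$ is a Weil height for a line bundle of positive degree on the base; see \cite[Theorem~1.3.5]{zhgs} and its proof. So the displayed ratio comes arbitrarily close to $1$.
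\end{proof}

\begin{thebibliography}{99}

\bibitem{be} A. Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. 273 (1986), 647--651.

\bibitem{betaut} A. Beauville, \emph{Algebraic cycles on Jacobian varieties}, Compos. Math. 140 (2004), 683--688.

\bibitem{besl} A. Beauville, \emph{The action of $\mathrm{SL}_2$ on abelian varieties}, J. Ramanujan Math. Soc. 25 (2010), 253--263.

\bibitem{clt} A. Chambert-Loir, A. Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier 59 (2009), 977--1014.

\bibitem{dhs} P. Destic, N. Hultberg, M. Szachniewicz, \emph{Continuity of heights in families and complete intersections in toric varieties}, preprint, 2024.

\bibitem{gu} K. Gu, \emph{The Beilinson--Bloch heights of generalized Ceresa cycles}, arXiv:2609.33223.

\bibitem{gs} R. Gualdi, M. Sombra, \emph{Limit heights and special values of the Riemann zeta function}, preprint, 2023.

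\bibitem{dj} R. de Jong, \emph{N\'eron-Tate heights of cycles on jacobians}, J. Algebraic Geom. 27 (2018), 339--381; arXiv:1610.01932.

\bibitem{kulef} K. K\"unnemann, \emph{A Lefschetz decomposition for Chow motives of abelian schemes}, Invent. Math. 113 (1993), 85--102.

\bibitem{kufourier} K. K\"unnemann, \emph{Arakelov Chow groups of abelian schemes, arithmetic Fourier transform, and analogues of the standard conjectures of Lefschetz type}, Math. Ann. 300 (1994), 365--392.

\bibitem{kuheight} K. K\"unnemann, \emph{Height pairings for algebraic cycles on abelian varieties}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 503--523.

\bibitem{suz} L. Szpiro, E. Ullmo, S. Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. 127 (1997), 337--347.

\bibitem{wi} R. Wilms, \emph{On arithmetic intersection numbers on self-products of curves}, J. Algebraic Geom. 31 (2022), 397--424; arXiv:1903.12159.

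\bibitem{yu} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008), 603--649.

\bibitem{yzhodge} X. Yuan, S. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. 367 (2017), 1123--1171.

\bibitem{yz} X. Yuan, S. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\bibitem{zhsmall} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.

\bibitem{zhgs} S. Zhang, \emph{Gross-Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010), 1--73.

\end{thebibliography}

\end{document}
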